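\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\SO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbf R}
\newcommand{\Ll}{\mathbf L}
\newcommand{\Dbc}{\mathbf D^{\mathrm b}_{\mathrm c}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\fd}{fd}
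\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Perfect compactifications and flat embeddings]{Perfect compactifications and flat embeddings of scheme-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when Nagata's compactification theorem can be made to respect finite tor-dimension. For a separated noetherian scheme $Y$, every separated perfect map to $Y$ is an open immersion followed by a proper perfect map if and only if dimension and depth differ by at most one at each point of $Y$. There is a sharp bound for the tor-dimension of the compactification; in particular, over a base of dimension at most one, flat maps have flat compactifications. Over a non-noetherian base, even an \'etale map may have no pseudo-coherent compactification. However, over any quasi-compact separated base, every separated scheme of finite type is a subscheme of a proper, flat, finitely presented one. This gives a three-step factorization of all separated pseudo-coherent maps to such a base, and a short proof of Kiehl's finiteness theorem. No projectivity is assumed anywhere.
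\end{abstract}

\maketitle

\section{Introduction}

This paper grew out of the work of Lipman and Neeman \cite{LN} on quasi-perfect maps. It concerns the passage from the proper maps of their theory to arbitrary separated ones.

All schemes are assumed quasi-compact and quasi-separated, and a \emph{map} is a morphism of schemes. For a noetherian scheme $X$, the derived category of $\SO_X$-complexes with bounded coherent cohomology is denoted by $\Dbc(X)$. Unadorned products are taken over $\Z$.

A map $f\colon X\to Y$ is \emph{pseudo-coherent} if, locally on $X$, it is a closed immersion $i$ with $i_*\SO_X$ pseudo-coherent, followed by a smooth map. For noetherian $Y$ this means only that $f$ is of finite type. The map is \emph{perfect} if in addition it has finite tor-dimension \cite[Expos\'e III]{I}. For proper $f$, these are the conditions under which the right adjoint $f^\times$ of $\R f_*$ behaves well. Pseudo-coherence gives, through a theorem of Kiehl \cite{Kl}, the base-change theorem for bounded-below complexes. Perfection gives \emph{quasi-perfection}: $f^\times$ is bounded, respects direct sums, and commutes with all tor-independent base change \cite[Theorems 1.2 and 2.7]{LN}. Later work on these conditions includes \cite{AJS}, \cite{DLM} and \cite{Ne}.

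The classical way to reach nonproper maps is to compactify them.

\begin{dfn}
A \emph{compactification} of $f\colon X\to Y$ is a factorization
\[
X\xrightarrow{\ j\ }\bar X\xrightarrow{\ \bar f\ }Y
\]
with $j$ an open immersion, not necessarily dense, and $\bar f$ proper. It is called \emph{perfect}, \emph{flat} or \emph{pseudo-coherent} when $\bar f$ is so.
\end{dfn}

By Nagata's theorem \cite[Theorem 4.1]{C}, every separated map of finite type has a compactification. But the theorem gives no homological control at the boundary, so that the good properties of $f$ may all be lost in $\bar f$. (See \cite[\S4.8]{Lp} and \cite{Na} for the role of compactifications in duality.) Can this loss be avoided?

For perfect maps the answer depends on the base. A noetherian scheme $Y$ is \emph{almost Cohen--Macaulay} if
\[
\dim\SO_{Y,y}\le\depth\SO_{Y,y}+1\qquad(y\in Y),
\]
see \cite{Ka}. Examples are Cohen--Macaulay schemes, all schemes of dimension $\le1$, reduced surfaces, and normal threefolds. For a perfect $f\colon X\to Y$ and $y\in Y$, let $\fd_y(f)$ be the least $d\ge0$ such that for each $x$ over $y$, the ring $\SO_{X,x}$ has flat dimension $\le d$ over $\SO_{Y,y}$.

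\begin{thm}\label{main}
For a separated noetherian scheme $Y$, these conditions are equivalent.

{\rm(i)} Every separated perfect map $f\colon X\to Y$ has a perfect compactification.

{\rm(ii)} Every locally closed regular immersion into $Y$ has a perfect compactification.

{\rm(iii)} $Y$ is almost Cohen--Macaulay.

\noindent When they hold, the compactification in {\rm(i)} can be chosen so that
\[
\fd_y(\bar f)\le\max\{\,\fd_y(f),\ \dim\SO_{Y,y}-1\,\}\qquad(y\in Y).
\]
\end{thm}

Thus over such a $Y$, \emph{the separated perfect maps are exactly the restrictions of proper quasi-perfect maps to open subschemes.} Moreover, \emph{if $\dim Y\le1$ then every flat separated map of finite type to $Y$ has a flat compactification.} For regular $Y$ the last statement is seen by taking a closure, but for artinian $Y$ it already has content: every infinitesimal deformation of a variety extends to a flat deformation of some proper scheme containing that variety as an open subscheme.

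Example~\ref{example} shows that the bound is sharp, and that $X$ cannot in general be dense in $\bar X$. It also exhibits, over a non-noetherian affine base, \emph{an \'etale map with no pseudo-coherent compactification.} So Nagata's theorem is false in the category of pseudo-coherent maps. The second main result shows that it becomes true if one more factor is allowed.

\begin{thm}\label{flat}
Let $Y$ be a separated scheme. Every separated map $f\colon X\to Y$ of finite type factors as
\[
X\xrightarrow{\ i\ }P^\circ\xrightarrow{\ j\ }P\xrightarrow{\ p\ }Y,
\]
where $i$ is a closed immersion, $j$ is an open immersion, and $P=W\times Y$ for some scheme $W$ proper and flat over $\Z$. If $f$ is pseudo-coherent then so is $i$. If $f$ is proper then $ji$ is a closed immersion.
\end{thm}

For instance, every proper variety over a finite field is a closed subscheme of a proper flat $\Z$-scheme. The scheme $W$ serves as a substitute for projective space. It cannot usually be smooth, since $X$ may have no nontrivial invertible sheaves. Flatness is enough, however, to deduce Kiehl's theorem in a few lines from the noetherian case and the results of \cite{LN}; see Corollary~\ref{kiehl}.

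Theorem~\ref{flat} is proved in \S2, using Ferrand's pinching construction \cite{Fe}. In Theorem~\ref{main}, (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) is treated in \S3.

The implication (iii)$\Rightarrow$(i) is deduced in \S4 from two extension theorems, whose proofs occupy \S5. Theorem~\ref{complexes} says that any relatively perfect complex on $X$ extends to one on a suitable proper flat $Y$-scheme. Its closest antecedent is Thomason's extension theorem \cite[5.2.2]{TT}, which treats perfect complexes on a fixed scheme and has an obstruction in $K_0$. We use that theorem, and its method of adding one affine at a time, but we let the ambient scheme grow, and the obstruction then disappears. Theorem~\ref{sheaves} says that over an almost Cohen--Macaulay base, a sheaf can be extended as a sheaf. Here the approximation theorem of \cite{LN} takes the place of resolutions by vector bundles, which need not exist.

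The scope of the results is limited in two ways. The proofs use the separatedness of $Y$, and we do not know whether it is necessary. Also, we deal only with the existence of factorizations, and not with the pasting of twisted inverse images along them.

\section{Embeddings in flat schemes}

For use in \S5, we prove Theorem~\ref{flat} in a form which keeps track of a boundary. This calls for some terminology.

A \emph{marked scheme} is a scheme $Z$ with an invertible sheaf $L$ and a section $t$ of $L$. The open set where $t$ generates $L$ is denoted by $Z_t$. A \emph{marked map} is a map together with an isomorphism of the pulled-back marking with the given one; so we can use the letters $L$ and $t$ on both source and target. An \emph{enlargement} of $Z$ is a marked closed immersion $Z\to Z'$. It is \emph{nilpotent} if its ideal is.

A \emph{frame} $(P,D)$ over $Y$ is a proper, flat, finitely presented $Y$-scheme $P$ with an effective Cartier divisor $D$ which is flat over $Y$. It is marked by $\SO_P(D)$ and its canonical section. Frames are stable under base change, and all the subschemes $nD$ are flat over $Y$.

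For a marked scheme $Z$, let $\pi\colon Q(Z)\to Z$ be the $\mathbb P^1$-bundle obtained by adding a section at infinity to the total space of $L$. It has homogeneous coordinates
\[
u\in\Gamma(M),\qquad z\in\Gamma(\pi^*L\otimes M),
\]
where $M$ is invertible, $u$ defines the section at infinity, and $z$ defines the zero section. We mark $Q(Z)$ by $z$. The equation $z=tu$ defines a section $\sigma\colon Z\to Q(Z)$, which is an enlargement.

We also need noetherian approximation. Any scheme $T$ over a noetherian scheme $S$ is a filtered inverse limit of finite-type $S$-schemes $T_\lambda$, with affine transition maps; see \cite[Theorem C.9]{TT} for affine $S$ and \cite[Tag 09MV]{St} in general. Passing to schematic images, we may suppose the maps $T\to T_\lambda$ schematically dominant. For large $\lambda$ a marking of $T$ descends to $T_\lambda$, and if $T$ is separated then so is $T_\lambda$ \cite[C.7]{TT}.

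\begin{prop}\label{overZ}
Every separated marked scheme of finite type over $\Z$ has a marked immersion into a frame over $\Z$.
\end{prop}

We first draw the consequences.

\begin{cor}\label{frame}
Let $Y$ be a separated scheme, and $f\colon Z\to Y$ a separated map of finite type with $Z$ marked. There exist a frame $(W,H)$ over $\Z$, an open $W^\circ\subset W$, and a marked quasi-affine map $g\colon Z\to W$, such that $(g,f)$ is a closed immersion of $Z$ into $W^\circ\times Y$.

If $f$ is proper, then the frame $(W\times Y,H\times Y)$ is an enlargement of $Z$. If moreover $Y$ is noetherian, then every coherent $\SO_Z$-module $\cF$ killed by $t^n$ is a quotient of a coherent $Y$-flat $\SO_{W\times Y}$-module killed by $t^n$.
\end{cor}

\begin{proof}
Write $Z=\varprojlim Z_\lambda$ with $Z_\lambda$ marked, separated and of finite type over $\Z$. Since $Y$ is separated, the maps $Z\to Z_\lambda\times Y$ are affine. They are closed immersions for large $\lambda$: over a product of affine opens, the coordinate ring of $Z$ is finitely generated over that of $Y$, and finitely many generators come from some $Z_\lambda$. Compose $Z\to Z_\lambda$ with the immersion $Z_\lambda\to W$ of Proposition~\ref{overZ}. This gives the first assertion, and the second holds because a proper immersion is closed.

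For the third, let $g_n\colon g^{-1}(nH)\to nH$ be induced by $g$. It is quasi-affine, so $g_n^*g_{n*}\cF\to\cF$ is surjective. On a noetherian scheme any quasi-coherent sheaf is a quotient of a direct sum of coherent ideals, as one sees from Deligne's formula for its sections over an open set \cite[Appendix, Proposition 4]{H}. So there is a finite direct sum $\cG$ of ideals in $\SO_{nH}$, and a surjection $g_n^*\cG\to\cF$. As $\cG$ has no $\Z$-torsion, its pullback to $nH\times Y$ is $Y$-flat; and that pullback maps onto $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
Apply Corollary~\ref{frame} to $X$, marked by $(\SO_X,1)$. Only the pseudo-coherence of $i$ remains to be seen. Recall that a complex on a finite-type $Y$-scheme is \emph{pseudo-coherent relative to} $Y$ if its direct images under local closed immersions into smooth $Y$-schemes are pseudo-coherent. This property is unaffected by direct image under a closed $Y$-immersion. On a pseudo-coherent $Y$-scheme, such as a flat finitely presented one, it is the same as pseudo-coherence \cite[Expos\'e III, \S1]{I}. Hence if $f$ is pseudo-coherent, $i_*$ preserves pseudo-coherence; and this applies to $\SO_X$.
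\end{proof}

The following is the theorem of Kiehl \cite{Kl}. Another proof, in derived algebraic geometry, is in \cite[Theorem 5.6.0.2]{Lu}.

\begin{cor}\label{kiehl}
If $f\colon X\to Y$ is proper and pseudo-coherent then $\R f_*$ preserves pseudo-coherence.
\end{cor}

\begin{proof}
We may suppose $Y$ affine. Then $f=pi$ with $i\colon X\to W\times Y$ a closed immersion, and as above $i_*$ preserves pseudo-coherence. Derived direct image under $W\to\Spec\Z$ does so too, by the coherence theorem for proper maps of noetherian schemes. This property is stable under tor-independent base change by \cite[Proposition 4.4]{LN}, whose proof does not use Kiehl's theorem. So $\R p_*$ has it.
\end{proof}

Proposition~\ref{overZ} rests on case (b) of the next Lemma. Case (a) is needed in \S5.

\begin{lem}\label{pinch}
Let $S$ be a separated noetherian scheme, and $Z$ a separated marked $S$-scheme of finite type. Let $V\to V'$ be a closed immersion of $S$-schemes, both affine, and let $g\colon V\to Z$ be an $S$-map with $g^*L$ trivial. Suppose that either

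{\rm(a)} the ideal of $V$ in $V'$ is nilpotent, or

{\rm(b)} $V$ has just one point and $V'$ is local.

\noindent Then the pushout $Z^+=Z\amalg_VV'$ is a separated scheme, and there is an affine schematically dominant $S$-map $Z^+\to Z'$, with $Z'$ marked, separated and of finite type, such that $Z\to Z'$ is an enlargement. In case {\rm(a)} this enlargement is nilpotent.
\end{lem}

\begin{proof}
The map $g$ is affine. In both cases, for each affine open $U\subset Z$ there is an affine open $U'\subset V'$ with $U'\cap V=g^{-1}U$; in case (b) take $U'$ to be $V'$ or $\emptyset$. Under this condition Ferrand \cite[Th\'eor\`emes 5.1 and 7.1]{Fe} shows that the pushout of ringed spaces is a scheme, containing $Z$ as a closed subscheme, and that the
\[
U^+=\Spec\bigl(\SO(U)\times_{\SO(g^{-1}U)}\SO(U')\bigr)
\]
are open in it. In our cases the $U^+$ cover $Z^+$, and $U_1^+\cap U_2^+=(U_1\cap U_2)^+$.

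In case (a), $Z^+$ is a nilpotent thickening of $Z$, so it is separated. In case (b), the map
\[
\SO(U_1^+)\otimes\SO(U_2^+)\longrightarrow\SO\bigl((U_1\cap U_2)^+\bigr)
\]
is surjective modulo the ideal of $Z$, since $Z$ is separated. That ideal is either $0$ or $\ker(\SO(V')\to\SO(V))$, and it lies in the image of $\SO(U_1^+)$. So again $Z^+$ is separated.

Trivialize $g^*L$, and lift $g^*t$ to a function on $V'$. By Milnor patching \cite[Th\'eor\`eme 2.2]{Fe}, these data extend the marking of $Z$ to $Z^+$. Now write $Z^+=\varprojlim Z_\lambda$ over $S$. The maps $Z\to Z_\lambda$ are affine, and since $Z$ is of finite type they are closed immersions for large $\lambda$. Take $Z'=Z_\lambda$ with $\lambda$ large. By schematic dominance, the ideal of $Z$ in $Z'$ embeds in the direct image of its ideal in $Z^+$, whence the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{overZ}]
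Let $Z$ be the given scheme. For any scheme $T$, let $\cT(T)$ be the $\Z$-torsion ideal of $\SO_T$.

Suppose $\cT(Z)\ne0$, and let $\eta$ be a generic point of its support. The stalk $\cT(Z)_\eta$ has finite length, so $\cT(Z)_\eta\cap\fm_\eta^n=0$ for some $n\ge1$. The ring $B=\SO_{Z,\eta}/\fm_\eta^n$ is a quotient of a local ring $B'$ of an affine space over $\Z$. Apply Lemma~\ref{pinch}(b) with $V=\Spec B$ and $V'=\Spec B'$.

If $\Spec A$ is a neighborhood of $\eta$ then, as $B'$ is torsion-free, the torsion elements of $A\times_BB'$ are the pairs $(a,0)$ where $a$ is torsion and maps to $0$ in $B$. By the choice of $n$, such an $a$ has germ $0$ at $\eta$. Thus $\cT(Z^+)$ is the direct image of a coherent subsheaf of $\cT(Z)$ which vanishes at $\eta$. Since $\cT(Z')$ embeds in the direct image of $\cT(Z^+)$, we have
\[
\Supp\cT(Z')\subsetneq\Supp\cT(Z)\subset Z\subset Z'.
\]
The space $Z$ being noetherian, finitely many repetitions give a separated finite-type enlargement $Z_1$ which is flat over $\Z$.

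Compactify $Z_1$ over $\Z$, and extend $L$ to a coherent sheaf $\mathcal L$ on the compactification. The proper scheme $\mathbb P(\mathcal L)$ contains $Z_1$ as an open subscheme, and $\SO(1)$ extends $L$. Blow up the complement of $Z_1$. We get a proper scheme $Z_2$ in which $Z_1$ is the complement of an effective Cartier divisor $E$; hence $Z_2$ is flat over $\Z$. For large $m$ the section $t$ extends to a section of $\SO(1)(mE)$, and this marks $Z_2$. Finally, $Q(Z_2)$ with its zero section is a frame, and $\sigma\colon Z_2\to Q(Z_2)$ is an enlargement.
\end{proof}

\section{Perfect compactifications force almost Cohen--Macaulayness}

\begin{thm}\label{necessary}
If a noetherian scheme $Y$ is not almost Cohen--Macaulay, then some locally closed regular immersion into $Y$ has no perfect compactification.
\end{thm}

The proof uses a Lemma on relatively perfect complexes, whose basic properties we now recall; see \cite[Expos\'e III, \S4]{I} and \cite{AJS}.

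Let $Y$ be noetherian and $Z$ of finite type over $Y$. A complex $\cE\in\Dbc(Z)$ is \emph{$Y$-perfect} if it has finite tor-dimension over $Y$. This condition is local on $Z$, and is preserved by cones and by twisting with invertible sheaves. It is preserved and detected by direct image under finite $Y$-maps. If $Z$ is flat over $Y$ then perfect complexes are $Y$-perfect, and if $Z$ is smooth over $Y$ then the converse holds too.

For a $Y$-perfect $\cE$ and $x\in Z$ over $y\in Y$, set
\[
\fd_x\cE=\sup\bigl\{\,i\mid H^{-i}\bigl(\cE_x\otimes^{\Ll}_{\SO_{Y,y}}\kappa(y)\bigr)\ne0\,\bigr\}.
\]
This is the flat dimension of $\cE_x$ over $\SO_{Y,y}$ \cite[Proposition 5.5]{AF}.

A \emph{chart} of $Z$ is a closed $Y$-immersion $\iota\colon U\to\A^N_{Y_0}$, where $U\subset Z$ and $Y_0\subset Y$ are affine open. The complex $F=\iota_*(\cE|_U)$ is then perfect, and has the same numbers $\fd_x$ as $\cE$ at the points of $U$. For $x\in\A^N_{Y_0}$ over $y$, let $\pd_xF$ be the projective dimension of $F_x$. It is the largest $i$ with $H^i(F^\vee)_x\ne0$, where $F^\vee$ is the dual of $F$. The local ring of the fiber at $x$ is regular, of dimension
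\[
e(x)=N-\trdeg\bigl(\kappa(x)/\kappa(y)\bigr).
\]

\begin{lem}\label{depth}
With the preceding notation\textup:

{\rm(i)} $\pd_xF\le\fd_xF+e(x)$ for all $x$.

{\rm(ii)} Let $c\in\Z$ and $y\in Y_0$. If $\pd_xF\le c+e(x)$ for all $x$ over $y$, then $\fd_xF\le c$ for all $x$ over $y$.

{\rm(iii)} $H^i(\cE)=0$ for all $i<0$ if and only if $\fd_x\cE\le\depth\SO_{Y,y}$ for every $x\in Z$, where $y$ is the image of $x$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{necessary}]
Let $A=\SO_{Y,y}$ have depth $\delta$ and dimension $\ge\delta+2$. The quotient of $A$ by a maximal regular sequence has dimension $\ge2$. It therefore has infinitely many primes, and one of them is not associated. This prime gives a generization $y'$ of $y$ with $\depth\SO_{Y,y'}\ge\delta+1$.

On a small affine neighborhood of $y'$, choose a regular sequence of length $\delta+1$ vanishing at $y'$, and let $X$ be its zero scheme. Then $\SO_{X,y'}$ has flat dimension $\delta+1$ over $\SO_{Y,y'}$.

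Suppose $\bar X\to Y$ is a perfect compactification. By properness, $y'\in X$ specializes to a point $x\in\bar X$ over $y$. By Lemma~\ref{depth}(iii), $\SO_{\bar X,x}$ has flat dimension $\le\delta$ over $A$. Its localization $\SO_{X,y'}$ then has flat dimension $\le\delta$ over $\SO_{Y,y'}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{depth}]
For a perfect complex $G$ over a noetherian ring $R$, and $c\in\Z$,
\[
H^{-i}(G)=0\text{ for all }i>c\iff \pd G_{\mathfrak p}\le c+\depth R_{\mathfrak p}\text{ for all primes }\mathfrak p.\tag{$*$}
\]
Indeed, $\depth G_{\mathfrak p}=\depth R_{\mathfrak p}-\pd G_{\mathfrak p}$ by the Auslander--Buchsbaum formula for complexes \cite{FI}. And if $H^{-s}(G)$ is the lowest nonzero cohomology module, then $\depth G_{\mathfrak p}\ge-s$, with equality at the associated primes of that module.

Projective dimension at $x$ is unchanged by derived restriction to the fiber. So $(*)$, applied to the fiber and to its local rings, gives (i) and (ii). The local ring of $\A^N_{Y_0}$ at $x$ has depth equal to $\depth\SO_{Y,y}+e(x)$. Hence $(*)$ for $F$ itself, together with (i) and (ii), gives (iii).
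\end{proof}

Compactification can be obstructed even for \'etale maps.

\begin{ex}\label{example}
Let $k$ be a field of characteristic $\ne2$, let $n\ge2$, and let $A$ be the even-degree subring of $B=k[x_1,\dots,x_n]$, with homogeneous maximal ideal $\fm$. The ring $A$ is Cohen--Macaulay. For a vector space $V$ over $k=A/\fm$, let $A\oplus V$ be the $A$-algebra with $V^2=0$, and set
\[
Y=\Spec(A\oplus V),\qquad X=\A^n_k\setminus\{0\}.
\]
Let $y\in Y$ be the vertex. Then $X$ is an \'etale double cover of $Y\setminus\{y\}$, so $f\colon X\to Y$ is separated and \'etale. We claim:

(a) \emph{If $V=0$, then every perfect compactification has $\fd_y(\bar f)\ge n-1$, and in none of them is $X$ dense.}

(b) \emph{If $0<\dim V<\infty$, then $f$ has no perfect compactification.}

(c) \emph{If $\dim V=\infty$, then $f$ has no pseudo-coherent compactification.}

Let $\bar X$ be a compactification, and $T$ its fiber over $y$. Being finite over $Y\setminus\{y\}$, the scheme $X$ is open and closed in $\bar X\setminus T$.

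For (a), suppose only that the local rings $M$ of $\bar X$ at points of $T$ have flat dimension $\le n-2$ over $A$. Since $H^i_\fm(M)=\Tor^A_{n-i}(H^n_\fm(A),M)$, we have $H^0_\fm(M)=H^1_\fm(M)=0$. Hence $\SO_{\bar X}$ is the direct image of $\SO_{\bar X\setminus T}$, and $T$ has codimension $\ge2$. The idempotent defining $X$ then extends to $\bar X$, and so we may assume $\bar X\setminus T=X$. Now $\bar X$ is integral, and $\Gamma(\SO_{\bar X})=B$ gives a proper birational map $\bar X\to\A^n_k$. Its exceptional locus lies in $T$, and is of pure codimension one \cite[IV, (21.12.12)]{EGA}; so $\bar X=\A^n_k$. Thus the maximal Cohen--Macaulay module $B_\fm$ has finite projective dimension, and is free. This is absurd, as its rank is $2$ and $\dim_kB/\fm B=n+1$.

If $X$ were dense in a perfect compactification, then $\bar X\setminus T=X$. The determinant of the perfect complex $\R\bar f_*\SO_{\bar X}$ would be an invertible sheaf agreeing on $Y\setminus\{y\}$ with the odd part of $B$. But that odd part is reflexive and not invertible.

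For (b) and (c), it is enough to show that $\bar X\times_Y\Spec A$ is $A$-flat along $T$, since we have just seen that to be impossible. In case (b), $\depth\SO_{Y,y}=0$, so a perfect $\bar f$ is itself flat along $T$, by Lemma~\ref{depth}(iii).

In case (c), let $\bar f$ be pseudo-coherent and $x\in T$. Then $\SO_{\bar X,x}$ has a resolution $G$ by finite free modules over a local ring of an affine space over $Y$. That ring has the form $R\oplus(V\otimes_k\bar R)$, where $R$ is noetherian, local and $A$-flat, and $\bar R=R/\fm R$. The exact sequence
\[
0\longrightarrow V\otimes_k(G\otimes\bar R)\longrightarrow G\longrightarrow G\otimes R\longrightarrow0
\]
gives $V\otimes_kH_1(G\otimes\bar R)\cong H_2(G\otimes R)$, a finitely generated $R$-module. Hence $H_1(G\otimes\bar R)=0$. Its quotient $\Tor_1^A(H_0(G\otimes R),k)$ vanishes as well, and so $H_0(G\otimes R)$ is $A$-flat by the local flatness criterion.
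\end{ex}

\section{Extension across the boundary}

In this section and the next, $Y$ is a separated noetherian scheme, and $f\colon X\to Y$ is separated and of finite type.

\begin{thm}\label{complexes}
For any $Y$-perfect complex $E$ on $X$, there exist a frame $(P,D)$ over $Y$, a closed $Y$-immersion $i\colon X\to P\setminus D$, and a $Y$-perfect complex $\cE$ on $P$, such that $\cE|_{P\setminus D}\cong i_*E$.
\end{thm}

\begin{thm}\label{sheaves}
Suppose in addition that $Y$ is almost Cohen--Macaulay and that $E$ is a sheaf. For $y\in Y$ set
\[
d(y)=\max\Bigl\{\,0,\ \dim\SO_{Y,y}-1,\ \sup_{f(\xi)=y}\fd_\xi E\,\Bigr\}.
\]
Then the data in Theorem~\ref{complexes} can be chosen so that $\cE$ is a sheaf, and $\fd_x\cE\le d(y)$ whenever $x\in P$ lies over $y$.
\end{thm}

The proofs are deferred to \S5. To pass from sheaves to schemes we use the following Lemma. It is a form of the familiar device by which a lattice in a number field is scaled down until it is closed under multiplication, and is then made into an order by adjoining $1$.

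\begin{lem}\label{algebra}
Let $D$ be an effective Cartier divisor on a noetherian scheme $P$, let $\cB$ be a coherent commutative $\SO_{P\setminus D}$-algebra, and let $\cE$ be a coherent $\SO_P$-module extending $\cB$. Then the algebra $\cB$ extends to a commutative $\SO_P$-algebra $\cA$ which fits, for some $a,b\ge0$, in an exact sequence of $\SO_P$-modules
\[
0\longrightarrow\cE(-aD)\longrightarrow\cA\longrightarrow\SO_{bD}\longrightarrow0.
\]
\end{lem}

\begin{proof}
Let $t$ be the canonical section of $\SO_P(D)$. For some $a$, the multiplication of $\cB$ extends to a map $\cE\otimes\cE\to\cE(aD)$, that is, to a multiplication on $\cC=\cE(-aD)$. Replacing $a$ by $a+1$ multiplies the commutator by $t$ and the associator by $t^2$. Both are maps of coherent sheaves which vanish outside $D$. So for large $a$ the multiplication is commutative and associative. Fix such an $a$.

For some $b$, the unit of $\cB$ extends to a map $\epsilon\colon\SO_P(-bD)\to\cC$. The map $s\otimes c\mapsto\epsilon(s)c-sc$ vanishes outside $D$. So after increasing $b$ we have $\epsilon(s)c=sc$ for all local sections $s$ of $\SO_P(-bD)$ and $c$ of $\cC$.

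Make $\SO_P\oplus\cC$ a commutative unital algebra by the rule
\[
(r,c)(r',c')=(rr',\ rc'+r'c+cc').
\]
The sections $(s,-\epsilon(s))$ form an ideal, because $(s,-\epsilon(s))(r,c)=(sr,-\epsilon(sr))$. Let $\cA$ be the quotient. The ideal meets $\cC$ in $0$, so $\cC\to\cA$ is injective, with cokernel $\SO_{bD}$. Outside $D$ it is an isomorphism of algebras.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of Theorem~\ref{necessary}, it remains to prove (iii)$\Rightarrow$(i), with the stated bound. As $f$ is perfect, Theorem~\ref{sheaves} applies to $E=\SO_X$, and here
\[
d(y)=\max\{\,\fd_y(f),\ \dim\SO_{Y,y}-1\,\}.
\]
Apply Lemma~\ref{algebra} to $\cB=i_*\SO_X$ and the resulting sheaf $\cE$. Since $\SO_{bD}$ is $Y$-flat, $\cA$ is $Y$-perfect, and $\fd_x\cA\le d(y)$ for $x$ over $y$.

Set $\bar X=\Spec_P\cA$. This scheme is finite over $P$, hence proper over $Y$, and the inverse image of $P\setminus D$ is $X$. Its local rings are localizations of the stalks of $\cA$. So $\bar X\to Y$ is perfect, and satisfies the bound.
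\end{proof}

\section{Proofs of the extension theorems}

We identify a complex on a scheme with its direct image on any enlargement. This changes neither $Y$-perfection nor the numbers $\fd_x$. All enlargements below are of finite type over $Y$.

The main step towards Theorem~\ref{complexes} is the following.

\begin{prop}\label{summand}
Let $Z$ be a proper marked $Y$-scheme, and $E$ a $Y$-perfect complex on $Z_t$. There is a nilpotent enlargement $Z'$ of $Z$, and a $Y$-perfect complex $\cE$ on $Z'$, such that $E$ is a direct summand of $\cE|_{Z'_t}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{complexes}]
Compactify $X$ and blow up its complement. This gives a proper marked $Y$-scheme whose section is invertible exactly on $X$. By Proposition~\ref{summand} there is a proper marked $Y$-scheme $Z$, with $X$ closed in $Z_t$, and a $Y$-perfect $\cE$ on $Z$ such that $\cE|_{Z_t}=E\oplus E'$. We must get rid of $E'$.

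For $\cF,\cG\in\Dbc(Z)$ one has
\[
\Hom(\cF|_{Z_t},\cG|_{Z_t})=\varinjlim_n\Hom(\cF,\cG\otimes L^n),
\]
the transition maps being multiplication by $t$. Indeed, the direct image of $\cG|_{Z_t}$ is $\varinjlim\cG\otimes L^n$, and $\Hom(\cF,-)$ commutes with filtered colimits of uniformly bounded-below complexes.

Let $e$ be the idempotent of $E\oplus E'$ with image $E$. For some $n\ge1$, the map $t^ne$ extends to $\varphi\colon\cE\to\cE\otimes L^n$. The difference $\varphi^2-t^n\varphi$ vanishes on $Z_t$, so it is killed by some $t^m$. Replace $\varphi$ by $t^m\varphi$, and $(L,t)$ by $(L^{n+m},t^{n+m})$. Then
\[
\varphi\colon\cE\to\cE\otimes L,\qquad \varphi^2=t\varphi,\qquad\varphi|_{Z_t}=te.
\]

Let $Q=Q(Z)$, with $\pi$, $M$, $u$, $z$ and $\sigma$ as in \S2, and let $\cC$ be a cone of
\[
z-u\varphi\colon\ \pi^*\cE\longrightarrow\pi^*(\cE\otimes L)\otimes M.
\]
As $\pi$ is flat, $\cC$ is $Y$-perfect. With the factors in either order we have
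\[
(z-u\varphi)(z-tu+u\varphi)=z(z-tu).
\]
So $\cC|_{Q_z}$ is supported on the closed subset $\sigma(Z_t)$ of $Q_z$ where $z=tu$. On the neighborhood $Q_z\cap\pi^{-1}Z_t$ of that subset, $z-u\varphi$ is the direct sum of $z-tu$ on $\pi^*E$ and the isomorphism $z$ on $\pi^*E'$. Since $z$ trivializes $\pi^*L\otimes M$ there, it follows that $\cC|_{Q_z}\cong\sigma_*E$.

Finally, enlarge $Q$ to a frame by Corollary~\ref{frame}, and take the direct image of $\cC$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{summand}]
Cover $Z$ by finitely many affine opens on which $L$ is trivial, each mapping into an affine open of $Y$. These properties persist in nilpotent enlargements, which have the same underlying space as $Z$. We adjoin these affines to $Z_t$ one by one. So it suffices to show: \emph{if $\cE$ is $Y$-perfect on an open $U\subset Z$, and $V$ is one of the affines, then after a nilpotent enlargement of $Z$ the complex $\cE\oplus\cE[1]$ extends to a $Y$-perfect complex on $U\cup V$.}

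Choose a chart $V\to A=\A^N_{Y_0}$, and set $A^\circ=A\setminus(V\setminus U)$. The direct image of $(\cE\oplus\cE[1])|_{U\cap V}$ is a perfect complex on $A^\circ$ supported on $U\cap V$. Its class in the Grothendieck group of such complexes is zero. By Thomason's theorem with supports \cite[5.2.2]{TT}, it is therefore isomorphic to the restriction of a perfect complex $\cF$ on $A$ supported on $V$.

On a noetherian scheme, the complexes in $\Dbc$ with support in a given closed subset form a category equivalent to the bounded derived category of coherent sheaves with that support \cite[Lemma 2.1]{O}. An object or an isomorphism in the latter category involves only finitely many coherent sheaves, so it is defined on some closed subscheme with that support. Apply this on $A$ and on $A^\circ$. We obtain an infinitesimal neighborhood $V'$ of $V$ in $A$, a complex $\cF'\in\Dbc(V')$ with direct image $\cF$, and an isomorphism
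\[
\cF'|_{V'\cap A^\circ}\cong(\cE\oplus\cE[1])|_{U\cap V}\qquad\text{in }\Dbc(V'\cap A^\circ).
\]
Since $\cF$ is perfect, $\cF'$ is $Y$-perfect.

Lemma~\ref{pinch}(a) now provides a nilpotent enlargement $Z'$ of $Z$, and a $Y$-map $h\colon V'\to Z'|_V$ which is the identity on $V$. As a map between noetherian nilpotent thickenings of $V$, it is finite. So $h_*\cF'$ is $Y$-perfect on $Z'|_V$, and over $U\cap V$ it is isomorphic to $\cE\oplus\cE[1]$. Two objects of the derived category, given on two open sets and isomorphic on their intersection, can be glued; and the result is the desired extension.
\end{proof}

For Theorem~\ref{sheaves} we have to remove the unwanted cohomology of $\cE$. The negative part is removed by changing the dual of $\cE$, using the following Lemma.

\begin{lem}\label{torsion}
Let $(P,D)$ be a frame over $Y$, let $\cM$ be a $Y$-perfect complex on $P$, and let $m\in\Z$. There is a $Y$-perfect $\cM'$, isomorphic to $\cM$ outside $D$, such that $H^j(\cM')$ has no $t$-torsion for any $j\ge m$.
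\end{lem}

\begin{proof}
By descending induction, it suffices to remove the $t$-torsion from one $H^j(\cM)$ without changing the cohomology in degrees $>j$.

Let $t^n$ kill that torsion, and let $\nu\colon nD\to P$ be the inclusion. There is a triangle
\[
\nu_*C\longrightarrow\cM\xrightarrow{\ t^n\ }\cM(nD)\longrightarrow\nu_*C[1],\tag{$**$}
\]
where $C=\Ll\nu^*\cM(nD)[-1]\in\Dbc(nD)$. The image of $H^j(C)$ in $H^j(\cM)$ is the $t$-torsion. By \cite[Theorem 4.1]{LN} there is a perfect complex $F$ on $nD$, and a map $F\to\tau_{\le j}C$ which is bijective on cohomology in degrees $>j$ and surjective in degree $j$. Since $nD$ is flat over $Y$, the complex $F$ is $Y$-perfect. A cone of $\nu_*F\to\cM$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sheaves}]
Note first that by Lemma~\ref{depth}(iii), applied to the sheaf $E$,
\[
\fd_\xi E\le\depth\SO_{Y,f(\xi)}\qquad(\xi\in X).
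\]
Since $Y$ is almost Cohen--Macaulay, it follows that $d(y)\le\depth\SO_{Y,y}$ for all $y$.

\smallskip
\emph{Step} 1. \emph{There are data as in Theorem~\ref{complexes} with $\fd_x\cE\le d(y)$ whenever $x$ lies over $y$.}

Start with any such data, let $p\colon P\to Y$ be the structure map, and set
\[
\mathbb D=\R\mathcal Hom(-,p^\times\SO_Y).
\]
For a chart $\iota\colon U\to\A^N_{Y_0}$ of $P$ and $\cF\in\Dbc(P)$, Grothendieck duality gives
\[
\iota_*\bigl((\mathbb D\cF)|_U\bigr)\cong\bigl(\iota_*(\cF|_U)\bigr)^\vee[N].
\]
The functor $\mathbb D$ preserves $Y$-perfection, and $\cF\cong\mathbb D\mathbb D\cF$ for $Y$-perfect $\cF$ \cite[Expos\'e III, 4.9]{I}.

Cover $P$ by finitely many charts, all with the same $N$. Apply Lemma~\ref{torsion} to $\cM=\mathbb D\cE$ with $m=-N$, and replace $\cE$ by $\mathbb D\cM'$. This leaves $\cE$ unchanged outside $D$. In each chart the perfect complex $F=\iota_*(\cE|_U)$ now has the property that \emph{for $r\ge0$, the sheaf $H^r(F^\vee)$ has no associated point in $D$.}

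By Lemma~\ref{depth}(ii), it is enough to show, for $x\in U$ over $y$, that $r=\pd_xF$ is at most $d(y)+e(x)$. We may suppose $r\ge0$. Let $\xi$ be the generic point of a component of $\Supp H^r(F^\vee)$ containing $x$, and let $y'\in Y$ be its image. Then $\xi\notin D$, so $\xi\in X$, and Lemma~\ref{depth}(i) gives
\[
r\le\pd_\xi F\le\fd_\xi E+e(\xi).
\]

If $y'=y$ then $\fd_\xi E\le d(y)$ and $e(\xi)\le e(x)$, and we are done.

If $y'\ne y$, let $c$ be the codimension of $y$ in the closure of $y'$. The point $x$ has codimension at least $1$ in the closure of $\xi$. The dimension inequality \cite[Theorem 15.5]{M}, applied to the map between these closures, therefore yields
\[
1+\trdeg\bigl(\kappa(x)/\kappa(y)\bigr)\le c+\trdeg\bigl(\kappa(\xi)/\kappa(y')\bigr),
\]
that is, $e(\xi)\le e(x)+c-1$. Also $\fd_\xi E\le\dim\SO_{Y,y'}$. Hence
\[
r\le\dim\SO_{Y,y'}+c-1+e(x)\le\dim\SO_{Y,y}-1+e(x)\le d(y)+e(x).
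\]

\smallskip
\emph{Step} 2. \emph{The complex of Step} 1 \emph{can be replaced by a sheaf.}

Because $d(y)\le\depth\SO_{Y,y}$, any complex satisfying the bound of Step 1 has no cohomology in negative degrees, by Lemma~\ref{depth}(iii). Suppose that the top nonzero cohomology of $\cE$ is in degree $j\ge1$. We show how to lower $j$ while keeping the bound.

Since $E$ is a sheaf, $H^j(\cE)$ is killed by some $t^n$. Form the triangle $(**)$ with $\cE$ in place of $\cM$. Represent $\tau_{\le j}C$ by a bounded complex of coherent $\SO_{nD}$-modules vanishing in degrees $>j$, and let $\cF$ be its term of degree $j$. The resulting map $\cF[-j]\to\cE$ is surjective on $H^j$.

Apply Corollary~\ref{frame} to the marked scheme $P$. It gives a frame $(P',D')$ enlarging $P$, and a surjection $\cG\to\cF$, where $\cG$ is a coherent $Y$-flat sheaf on $P'$ supported on $D'$. Complete the composite $\cG[-j]\to\cE$ to a triangle on $P'$:
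\[
\cG[-j]\longrightarrow\cE\longrightarrow\cE'\longrightarrow\cG[1-j].
\]
Then $X$ is closed in $P'\setminus D'$, and $\cE'$ is a $Y$-perfect extension of $E$ with no cohomology in degrees $\ge j$. Since
\[
\fd_x\cG[1-j]\le1-j\le0\le d(y),
\]
the complex $\cE'$ still satisfies the bound of Step 1. After at most $j$ such changes we reach a complex with cohomology only in degree $0$.

This proves Theorem~\ref{sheaves}, and with it Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{DLM}

\bibitem[AF]{AF} L.~L. Avramov and H.-B. Foxby, \emph{Homological dimensions of unbounded complexes}, J. Pure Appl. Algebra \textbf{71} (1991), 129--155.

\bibitem[AJS]{AJS} L.~Alonso, A.~Jerem\'ias and F.~Sancho, \emph{Relative perfect complexes}, arXiv:2112.09680.

\bibitem[C]{C} B.~Conrad, \emph{Deligne's notes on Nagata compactifications}, J. Ramanujan Math. Soc. \textbf{22} (2007), 205--257.

\bibitem[DLM]{DLM} T.~De Deyn, P.~Lank and K.~Manali Rahul, \emph{A note on quasi-perfect morphisms}, arXiv:2508.10845.

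\bibitem[EGA]{EGA} A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES \textbf{20, 24, 28, 32} (1964--67).

\bibitem[Fe]{Fe} D.~Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France \textbf{131} (2003), 553--585.

\bibitem[FI]{FI} H.-B. Foxby and S.~Iyengar, \emph{Depth and amplitude for unbounded complexes}, Contemp. Math. \textbf{331} (2003), 119--137.

\bibitem[H]{H} R.~Hartshorne, \emph{Residues and duality}, with an appendix by P.~Deligne, Lecture Notes in Math. \textbf{20}, Springer, 1966.

\bibitem[I]{I} L.~Illusie, Expos\'es I--III in \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch} (SGA 6), Lecture Notes in Math. \textbf{225}, Springer, 1971.

\bibitem[Ka]{Ka} M.-C. Kang, \emph{Almost Cohen--Macaulay modules}, Comm. Algebra \textbf{29} (2001), 781--787.

\bibitem[Kl]{Kl} R.~Kiehl, \emph{Ein ``Descente''-Lemma und Grothendiecks Projektionssatz f\"ur nichtnoethersche Schemata}, Math. Ann. \textbf{198} (1972), 287--316.

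\bibitem[Lp]{Lp} J.~Lipman, \emph{Notes on derived functors and Grothendieck duality}, in Lecture Notes in Math. \textbf{1960}, Springer, 2009, 1--259.

\bibitem[LN]{LN} J.~Lipman and A.~Neeman, \emph{Quasi-perfect scheme-maps and boundedness of the twisted inverse image functor}, Illinois J. Math. \textbf{51} (2007), 209--236.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Spectral algebraic geometry}, book draft, 2018.

\bibitem[M]{M} H.~Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem[Na]{Na} S.~Nayak, \emph{Compactification for essentially finite-type maps}, Adv. Math. \textbf{222} (2009), 527--546.

\bibitem[Ne]{Ne} A.~Neeman, \emph{Strong generators in $\mathbf D^{\mathrm{perf}}(X)$ and $\mathbf D^b_{\mathrm{coh}}(X)$}, Ann. of Math. \textbf{193} (2021), 689--732.

\bibitem[O]{O} D.~Orlov, \emph{Formal completions and idempotent completions of triangulated categories of singularities}, Adv. Math. \textbf{226} (2011), 206--217.

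\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks project}, stacks.math.columbia.edu.

\bibitem[TT]{TT} R.~W. Thomason and T.~Trobaugh, \emph{Higher algebraic K-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\end{thebibliography}

\end{document}
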